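# Subset TSP on Geometric Intersection Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds a shortest closed walk through $k$ given vertices of a unit disk graph in $2^{O(\sqrt{k\log k})}+k^{O(1)}(n+m)$ time, where $n$ and $m$ count the vertices and edges. To our knowledge, no bound of the form $2^{O(k^{1-\varepsilon})}n^{O(1)}$ was known for any $\varepsilon>0$. The algorithm needs no geometric representation, and it applies to all intersection graphs of similarly sized connected fat objects in the plane. We obtain the same dependence on $k$ for unit disk graphs whose edges have Euclidean lengths.

## 1 Introduction

In Subset TSP, we are given a graph $G$ and a set $K$ of $k$ terminals, and we seek a shortest closed walk visiting all of them. This is the form that the traveling salesman problem takes in a large network with few destinations. The natural parameter is therefore $k$, and the walk itself may be far longer than $k$.

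We study the problem on unit disk graphs and related intersection graphs. In planar graphs, Subset TSP exhibits the square-root phenomenon: its running time is exponential only in about $\sqrt k$. We ask whether this survives in unit disk graphs.

**Previous Work.** After computing distances, the Bellman–Held–Karp algorithm solves the problem in $2^kk^{O(1)}$ time on any graph. Recent work on general graphs saves a power of a logarithm in the exponent for Hamiltonicity [16]. Klein and Marx [11] obtained $2^{O(\sqrt k\log k)}n^{O(1)}$ time on planar graphs with polynomial weights. Marx, Pilipczuk and Pilipczuk [13] extended this to planar digraphs with arbitrary weights. For $k$ points in the Euclidean plane, $2^{O(\sqrt k)}$ time suffices [2].

On unit disk graphs, Hamiltonian Cycle can be solved in $2^{O(\sqrt n)}$ time [3]. Steiner Tree with $k$ terminals can be solved in $n^{O(\sqrt k)}$ time [4], a bound that is not fixed-parameter tractable. Kisfaludi-Bak and Marx [10] recently gave approximation schemes for Subset TSP on these graphs. They also point out the main obstacle to planar methods: two crossing paths in a unit disk graph need not share a vertex, so uncrossing them can increase their length.

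**Our Result.** We solve Subset TSP on unit disk graphs in $2^{O(\sqrt{k\log k})}+k^{O(1)}(n+m)$ time. Theorem 13 states this for a larger graph class, and also covers Euclidean edge lengths.

The power $1/2$ of $k$ is unlikely to be improvable. There is a reduction from 3-SAT to Hamiltonian Cycle on unit disk graphs with quadratic blow-up [3]. Hence time $2^{O(k^{1/2-\varepsilon})}n^{O(1)}$ would solve 3-SAT with $M$ clauses in $2^{O(M^{1-2\varepsilon})}$ time. We do not know whether the factor $\sqrt{\log k}$ is needed.

Our starting point is the method of An and Oh [1] for Feedback Vertex Set, which builds on [3]. They disregard long paths of degree-two vertices, so that only $O(k)$ objects remain. Each object is weighted by the logarithm of the number of choices it offers. They then take a separator whose weight is the square root of a quadratic function of these weights.

Here the objects are the shortest paths that make up the optimal tour, and the algorithm does not know them. We show that such paths have few mutual contacts, even though they cannot be uncrossed. We then use this sparsity to compute suitable weights without knowing the tour.

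Several other ideas are borrowed. Klein and Marx [11] first used exchange arguments to control how two tours cross. Recursing over candidate sets of cut edges follows [2], and rerouting a tour inside cliques goes back to [9]. Lemma 8 adapts an argument of Fox and Pach [8]. Section 3.2 combines the round-or-cut method [6] with the perceptron argument [14].

## 2 Preliminaries

We assume that $G$ is connected and $k\ge3$, and we write $d$ for distance in $G$. A *tour* is an oriented Hamiltonian cycle of the complete graph on $K$. Subset TSP amounts to finding a tour of minimum $d$-length. Logarithms are binary. For a nonnegative vector $y$, let $y(S)=\sum_{e\in S}y_e$, and let $|y|$ be the sum of all entries.

### 2.1 Geometric Intersection Graphs

An *induced minor* is obtained by deleting vertices and contracting edges. Let $K_h^{(1)}$ be $K_h$ with every edge subdivided once. Intersection graphs of path-connected sets in the plane, called string graphs, exclude $K_5^{(1)}$ as an induced minor (see [7]). We treat two settings.

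**Unweighted setting.** Edges have length one, and for fixed constants $h$ and $\kappa$:

1. $G$ excludes $K_h^{(1)}$ as an induced minor.
2. Every ball of radius $9$ in $G$ is a union of at most $\kappa$ cliques.

This covers intersection graphs of *similarly sized connected fat objects*, that is, path-connected sets of bounded diameter that each contain a disk of radius one. Indeed, every such object contains a point of $\mathbb Z^2$, and the objects of a ball of radius $9$ together contain $O(1)$ such points.

**Euclidean setting.** The vertices are given distinct points in the plane. Two points are adjacent if $\|uv\|\le1$, and the edge has length $\|uv\|$. We set $h=5$ and, as in [2], use the real RAM with square roots.

Hidden constants depend only on $h$ and $\kappa$.

### 2.2 Separators and Touching Graphs

We use three known results. The first repairs proofs of Lee and of Korhonen and Lokshtanov.

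**Theorem 1 ([7]).** *Fix $h$. Given a connected graph with $n'\ge2$ vertices and $m'$ edges that excludes $K_h^{(1)}$ as an induced minor, one can find in deterministic polynomial time $O(\sqrt{m'})$ vertices whose removal leaves components with at most $2n'/3$ vertices.*

**Theorem 2 ([12]).** *For every graph $H$ and integer $t$, the graphs with no $K_{t,t}$ subgraph and no induced subdivision of $H$ have bounded average degree.*

**Theorem 3 ([5], in the form used in [2]).** *Given a family $\mathcal M$ of perfect matchings on a set $B$, each with a cost, one can find in $|\mathcal M|^{O(1)}2^{O(|B|)}$ time a subfamily of size at most $2^{|B|}$ with the following property. For every perfect matching $M'$ on $B$, the minimum cost of a member that forms a single cycle with $M'$ is the same in the subfamily as in $\mathcal M$.*

Two vertex sets *touch* if they intersect or are joined by an edge. The *touching graph* of a family of vertex sets, with repetitions allowed, joins the members that touch.

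**Observation 4.** *If a graph excludes $K_h^{(1)}$ as an induced minor, then so does the touching graph of any family of its connected vertex sets.*

*Proof.* A model of $K_h^{(1)}$ in the touching graph yields connected sets $X_i$ and $X_{ij}$ such that $X_{ij}$ touches $X_i$ and $X_j$, and no other two sets touch. Replace $X_{ij}$ by the interior of a shortest $X_i$–$X_j$ path in $X_i\cup X_{ij}\cup X_j$. This interior is nonempty, and we obtain an induced minor model in the original graph. ∎

### 2.3 Greedy Partition and Stable Sets

In the unweighted setting, choose a maximal independent set of $G[K]$ and call its vertices *centers*. Assign every other terminal to an adjacent center. This is the greedy partition of [3], applied to the terminals, and we call its parts *classes*. Number the terminals $1,\dots,k$ so that each class is an interval, and define the cost
$$\ell(u,v)=d(u,v)+|u-v|/k^2 .$$
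The second term adds less than one to a tour, so a tour of minimum cost also has minimum length. In the Euclidean setting, each terminal is its own class and $\ell=d$. Throughout, $W$ is a fixed tour of minimum cost.

A *link* is an ordered pair of terminals from different classes. For each link $(u,v)$, fix a shortest $u$–$v$ path, its *route*, choosing the edge $uv$ if it exists. Classes and links are called *elements*.

We define a graph $\Gamma$ on the elements. In the unweighted setting, it is the touching graph of the classes and routes. In the Euclidean setting, it is their intersection graph, where routes are drawn as polygonal curves. In both cases $\Gamma$ excludes $K_h^{(1)}$ as an induced minor, and each link is adjacent to the classes of its ends.

Two ordered pairs $(u,v)$ and $(u',v')$ are *compatible* if
$$\ell(u,v)+\ell(u',v')\le \ell(u,u')+\ell(v,v').$$
Any two edges of $W$ are compatible, since otherwise a 2-opt move would improve $W$. A set of elements is *stable* if its links are pairwise compatible. Subsets of stable sets are stable.

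Compatible pairs satisfy the same inequality with $d$ in place of $\ell$. In the unweighted setting, this holds because distances are integers and the second terms on each side sum to less than one. Now let $p,q$ appear in this order on a shortest $u$–$v$ path, and let $p',q'$ appear in this order on a shortest $u'$–$v'$ path. Bounding $d(u,u')$ via $p,p'$ and $d(v,v')$ via $q,q'$ gives
$$d(p,q)+d(p',q')\le d(p,p')+d(q,q'). \tag{1}$$

For nonnegative vectors $y,z$ on the elements, let $\langle y,z\rangle=\sum y_ez_f$, summed over the ordered pairs $(e,f)$ that are equal or adjacent in $\Gamma$. Let $Q(y)=\langle y,y\rangle$.

### 2.4 Overview of Our Algorithm

In Section 4.1 we show that, for some integer constant $\Delta$, all stable sets $T,T'$ have two properties.

- **(S1)** Every class is adjacent in $\Gamma$ to at most $\Delta$ links of $T$.
- **(S2)** $\langle \mathbf 1_T,\mathbf 1_{T'}\rangle\le\Delta(|T|+|T'|)$.

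From these properties, Section 3 computes a short list of balanced cuts of the terminals, each with a guess for the tour edges that cross it. At least one guess is correct. Section 4.2 applies such lists recursively and assembles a tour by dynamic programming.

## 3 Balanced Cuts of Small Weight

In this section we assume (S1) and (S2) and prove the following theorem.

**Theorem 5.** *Let $A$ be a union of $\nu\ge2$ classes, and let $\theta=C\sqrt{\nu\log(2k/\nu)\log k}$ for a sufficiently large constant $C$. In $2^{O(\theta)}k^{O(\log^2k)}$ time, one can compute a list of $2^{O(\theta)}k^{O(1)}$ triples $(A_1,A_2,F)$ such that:*

1. *$A_1,A_2$ partition $A$, each is a union of at most $2\nu/3$ classes, and $F$ is a set of at most $\theta+1$ links between them.*
2. *For every stable set $T$, some triple has $F$ equal to the set of links of $T$ between $A_1$ and $A_2$.*

Let $\mathcal E$ consist of the classes in $A$ and the links with both ends in $A$. Then $|\mathcal E|\le k^2$. Within this section, we restrict $\Gamma$ and all vectors to $\mathcal E$. An integer $N=k^{O(1)}$ will be fixed later. Section 3.1 finds a cut for a given estimate of the tour, and Section 3.2 generates the estimates.

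### 3.1 A Weighted Separator for an Estimate

**Lemma 6.** *Let $y\ge0$ have entries in $\frac1N\mathbb Z$, and let $\mu>0$. In time polynomial in $k$ and $N|y|$, one can find $S\subseteq\mathcal E$ with $y(S)=O\big(\sqrt{Q(y)|y|/\mu}\big)$ such that every component of $\Gamma-S$ has $y$-weight at most $\mu$.*

*Proof.* Replace each element $e$ by a clique of $Ny_e$ copies, and join the copies of adjacent elements. By Observation 4, the resulting graph excludes $K_h^{(1)}$ as an induced minor. It has $N^2Q(y)$ ordered pairs of equal or adjacent vertices.

While some component has more than $N\mu/2$ vertices, split it by Theorem 1, or delete it if it is a single vertex. For $i\ge0$, consider the processed components whose size, divided by $N\mu/2$, lies in $((3/2)^i,(3/2)^{i+1}]$. They are pairwise disjoint, so there are at most $2(2/3)^i|y|/\mu$ of them. By Cauchy–Schwarz, their separators have total size $O\big(N\sqrt{(2/3)^iQ(y)|y|/\mu}\big)$. The sum over $i$ is geometric.

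Let $S$ consist of the elements that lose at least half of their copies, including those of weight zero. Then $y(S)$ is as claimed. The surviving copies of a component of $\Gamma-S$ are connected, and they make up more than half of its copies. Hence its weight is at most $\mu$. ∎

**Estimates and weights.** An *estimate* is a vector $x\in[0,1]^{\mathcal E}$ with entries in $\frac1N\mathbb Z$ and with $x_P=1$ for every class $P$. Let $E_P$ be the set of links with an end in $P$, and let $\lambda=\lceil\log(2k/\nu)\rceil$. We give each link $e$ and each class $P$ an integer weight:
$$a_e=1+\Big\lceil\log\frac1{\max(x_e,k^{-2})}\Big\rceil,\qquad a_P=\lambda+\Big\lceil\sum_{e\in E_P}a_ex_e\Big\rceil .$$
Informally, $a_e$ is the number of bits needed to name $e$. Every link satisfies
$$2^{-a_e}\le x_e+k^{-2}\qquad\text{and}\qquad x_e<2^{2-a_e}. \tag{2}$$

For $j\ge1$, let $z_j$ agree with $x$ on the elements of weight at least $j$ and be zero elsewhere. In particular, $z_1=x$. We call $x$ *sparse* if

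- (a) $x(E_P)\le\Delta+1$ for every class $P$, and
- (b) $Q(z_j)\le8\Delta|z_j|$ for every $j$.

Under (a), we have $|x|=O(\nu)$, and all weights are at most a fixed integer $L=O(\log k)$.

**Lemma 7.** *Given a sparse estimate $x$, one can partition $A$ in polynomial time into $A_1$ and $A_2$, each a union of at most $2\nu/3$ classes, such that the set $F^*$ of all links between them satisfies $\sum_{e\in F^*}a_ex_e\le\theta$.*

*Proof.* Define $y=\sum_{j\le L}z_j$, so that $y_e=a_ex_e$ for every element $e$.

*Total weight.* We first show that $|y|=O(\nu\lambda)$. Fix $i\ge1$ and let $r=2^{i/4}$. Since $Q(x)=O(\nu)$, Lemma 6 gives a set $S_i$ with $x(S_i)=O(\nu/\sqrt r)$ such that each component of $\Gamma-S_i$ contains at most $r$ classes.

Call a link *exceptional* if it lies in $S_i$, has an end in a class of $S_i$, or has an end in a class with more than $rk/\nu$ terminals. There are at most $\nu/r$ classes of the last kind. By (a), the exceptional links have total $x$-value $O(\nu/\sqrt r)$.

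Every other link joins two classes of one component, each with at most $rk/\nu$ terminals. So there are at most $\nu r(rk/\nu)^2\le\nu r^32^{2\lambda-2}$ such links. By (2), those of weight at least $2\lambda+i$ have total $x$-value at most $\nu r^32^{-i}=\nu2^{-i/4}$.

Thus all links of weight at least $2\lambda+i$ have total $x$-value $O(\nu2^{-i/8})$. Summing over $i$, the links contribute at most $2\lambda|x|+O(\nu)=O(\nu\lambda)$ to $|y|$. The classes contribute at most twice this amount plus $\nu(\lambda+1)$.

*Quadratic weight.* The vectors $z_j$ are coordinatewise nonincreasing in $j$, so $\langle z_j,z_{j'}\rangle\le Q(z_{\min(j,j')})$. By (b),
$$Q(y)\le 2L\sum_jQ(z_j)\le16\Delta L|y|=O(\nu\lambda\log k).$$

*The cut.* Apply Lemma 6 to $y$ with $\mu=\nu\lambda/3$. The resulting set $S$ has $y(S)=O(\sqrt{\nu\lambda\log k})$, which is at most $\theta$ when $C$ is large.

Each class has $y$-weight at least $\lambda$, so each component of $\Gamma-S$ contains at most $\nu/3$ classes. Form one group from the classes of each component, and one group from each class in $S$. Every group has at most $\max(1,\nu/3)$ classes, so the groups can be divided greedily into two sides with at most $2\nu/3$ classes each.

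A link between the two sides lies in $S$ or has an end in a class of $S$. Since $y_P\ge y(E_P)$ for every class $P$, we get $y(F^*)\le y(S)\le\theta$. ∎

### 3.2 Computing the List of Cuts

If an estimate is not sparse, we can separate it from all stable sets by a linear inequality.

**Lemma 8.** *Suppose that an estimate $x$ satisfies (a) but not (b). In $k^{O(\log^2k)}$ time, one can find $g\in[0,1]^{\mathcal E}$ with $g\cdot x\ge3/2$ and $g(T)\le1$ for every stable set $T$.*

*Proof.* Let $s=\lceil C'\log^2k\rceil$ for a large constant $C'$. We first find a vector $0\le y\le x$ with
$$|y|\le s\qquad\text{and}\qquad Q(y)>4\Delta|y|. \tag{3}$$

Start with a vector $z=z_j$ that violates (b), and repeat the following step. If $|z|\le s$, stop with $y=z$. Otherwise, if $Q(z)>4\Delta|z|^2/s$, stop with $y=(s/|z|)z$, which satisfies (3).

In the remaining case, apply Lemma 6 to $z$ with $\mu=|z|/3$. It gives a set $S$ with $z(S)=O(|z|/\sqrt s)$. For large $C'$, this is at most $\varepsilon|z|$, where $\varepsilon=1/(12\log k)$. Divide the components of $\Gamma-S$ into two groups of weight at most $2|z|/3$. Let $z'$ be the restriction of $z$ to the first group together with $S$, and define $z''$ likewise for the second group. Then
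$$Q(z)\le Q(z')+Q(z''),\qquad |z'|+|z''|\le(1+\varepsilon)|z|,\qquad |z'|,|z''|\le\tfrac34|z|.$$
So one of the two vectors has ratio $Q(\cdot)/|\cdot|$ at least $1/(1+\varepsilon)$ times that of $z$. Continue with it.

Initially $|z|\le k^2$, so there are at most $5\log k$ such replacements. Together they reduce the ratio by a factor less than two. The ratio therefore stays above $4\Delta$, and (3) holds when we stop.

Now consider the linear program that minimizes $\sum_T\alpha_T$ subject to $\alpha\ge0$ and $\sum_T\alpha_T\mathbf 1_T\ge y$. Here $T$ ranges over the stable sets of size at most $2s$. This family is closed under subsets, so some optimal solution satisfies $\sum_T\alpha_T\mathbf 1_T=y$. By (S2),
$$Q(y)\le\sum_{T,T'}\alpha_T\alpha_{T'}\Delta(|T|+|T'|)=2\Delta|y|\sum_T\alpha_T .$$
By (3), the optimum exceeds two. Solving the dual program, which has size $k^{O(s)}$, gives $f\ge0$ with $f\cdot y>2$ and $f(T)\le1$ for all stable sets of size at most $2s$.

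Set $g_e=\max(0,f_e-\frac1{2s})$. Singletons are stable, so $g_e\le1$. Any stable set $T$ has fewer than $2s$ elements with $f_e>\frac1{2s}$, so $g(T)\le1$. Finally, $g\cdot x\ge g\cdot y>2-|y|/(2s)\ge3/2$. ∎

*Proof of Theorem 5.* It suffices to consider stable sets $T\subseteq\mathcal E$ that contain all classes of $A$. Let $\eta=1/(2L^2|\mathcal E|)$ and $N=8|\mathcal E|/\eta$. Start with any estimate $x$, and perform $4|\mathcal E|/\eta+1$ rounds. Each round chooses a vector $w$ with $\|w\|_\infty\le L$, as follows.

1. If (a) fails at a class $P$, let $w=-\mathbf 1_{E_P}$.
2. If (a) holds but (b) fails, let $w=-g$, where $g$ comes from Lemma 8.
3. If $x$ is sparse, apply Lemma 7. Add to the list every triple $(A_1,A_2,F)$ with $F\subseteq F^*$ and $a(F)\le\theta+1$. Let $w$ equal $a$ on $F^*$ and zero elsewhere.

The round ends by replacing $x$ with $x+\eta w$, clipping the entries to $[0,1]$, resetting the class entries to one, and rounding down to multiples of $1/N$.

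In case 3, (2) gives
$$\sum_{F\subseteq F^*}2^{-a(F)}=\prod_{e\in F^*}(1+2^{-a_e})\le\exp(x(F^*)+1)\le\exp(\theta+1).$$
So the round adds $2^{O(\theta)}$ triples, which can be enumerated by backtracking. Each has $|F|\le a(F)\le\theta+1$. This proves the first property and the bounds on size and time.

Suppose that the final list contains no correct triple for some $T$. Then $w\cdot(\mathbf 1_T-x)\ge1/2$ in every round. In case 1 this follows from (S1), and in case 2 from Lemma 8. In case 3 it holds because $a(T\cap F^*)>\theta+1$ while $w\cdot x\le\theta$. Consequently,
$$\|x+\eta w-\mathbf 1_T\|_2^2\le\|x-\mathbf 1_T\|_2^2-\eta+\eta^2L^2|\mathcal E|=\|x-\mathbf 1_T\|_2^2-\eta/2 .$$
Clipping and resetting do not increase this squared distance. Rounding increases it by at most $2|\mathcal E|/N=\eta/4$. It therefore drops by at least $\eta/4$ in every round. Since it starts at no more than $|\mathcal E|$, it ends negative, a contradiction. ∎

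## 4 Computing an Optimal Tour

We first prove (S1) and (S2), and then describe the recursion.

### 4.1 Sparsity of Stable Sets

The next lemma rules out a large grid formed by two stable sets. It holds in any metric space $(X,d)$. A *geodesic* is a linearly ordered set of points along which distances add up.

**Lemma 9.** *Let $\sigma\ge0$. Consider five geodesics, called columns, and a family of geodesics, called rows. Suppose that:*

- *any two rows satisfy (1), and so do any two columns;*
- *every row comes within distance $\sigma$ of every column;*
- *every closed ball of radius $7\sigma$ meets at most $\tau$ rows.*

*Then there are at most $600\tau$ rows.*

*Proof.* For each row and each column $i$, fix a point $p_i$ on the row and a point $q_i$ on the column with $d(p_i,q_i)\le\sigma$. If there are more than $600\tau$ rows, then more than $5\tau$ of them visit $p_1,\dots,p_5$ in the same order, with ties broken arbitrarily. Choose one of these, with points $p_i,q_i$.

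A row with points $p'_i,q'_i$ and $d(q_i,q'_i)\le6\sigma$ meets the ball of radius $7\sigma$ around $q_i$. Hence we can choose a second row with the same order for which
$$V_i:=d(q_i,q'_i)>6\sigma\qquad\text{for all }i.$$
On three of the five columns, $q_i$ and $q'_i$ appear in the same order. Renumber these columns $1,2,3$ along the rows. Let $H_{ij}=d(p_i,p_j)+d(p'_i,p'_j)$, so that $H_{13}=H_{12}+H_{23}$.

Applying (1) to the two rows, and then to consecutive columns, gives
$$H_{13}\le V_1+V_3+4\sigma,\qquad V_1+V_2\le H_{12}+4\sigma,\qquad V_2+V_3\le H_{23}+4\sigma .$$
Adding the three inequalities yields $2V_2\le12\sigma$, a contradiction. ∎

We now verify the hypothesis on balls in both settings.

**Lemma 10.** *In the unweighted setting, the following hold.*

1. *Every ball of radius $7$ meets the routes of at most $\kappa^2+\kappa^4$ links of a stable set.*
2. *For every class $P$ and integer $i$, at most $2\kappa^2$ edges of $W$ join a terminal of $P$ numbered at most $i$ to one numbered above $i$.*

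*Proof.* Consider pairs $(u,v)$ and $(u',v')$ such that $u,u'$ lie in one clique and $v,v'$ lie in one clique. Suppose that $u,u'$ are both smaller, or both larger, than both $v$ and $v'$. Then the pairs are incompatible, because
$$d(u,u')+d(v,v')\le2\le d(u,v)+d(u',v'),\qquad |u-u'|+|v-v'|<|u-v|+|u'-v'| .$$
A class is covered by $\kappa$ cliques, so the second claim follows.

For the first claim, cover the concentric ball of radius $9$ by $\kappa$ cliques. A route of length at least two that meets the smaller ball has a subpath of length two in the larger ball. If two such subpaths started in the same clique and ended in the same clique, (1) would give $4\le2$. So there are at most $\kappa^2$ such routes.

A route of length one that meets the smaller ball joins classes whose centers lie in the larger ball. Centers are independent, so there are at most $\kappa$ such classes. By the first paragraph, no two such links agree in the class and clique of both their starts and their ends. So there are at most $\kappa^4$ of them. ∎

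In the Euclidean setting, call a link $(u,v)$ *short* if $\|uv\|\le1/3$, and *long* otherwise. The route of a short link is a single segment. If the ends of two compatible short links are pairwise at distance at most one, then $d$ is Euclidean on these ends. The two segments then satisfy (1) as geodesics of the plane.

**Lemma 11.** *In the Euclidean setting, let $T$ be a stable set and $o$ a point of the plane. At most four short links of $T$ pass through $o$. Only $O(1)$ long links of $T$ have a route with a vertex within distance $7$ of $o$.*

*Proof.* If short links $(u,v)$ and $(u',v')$ of $T$ pass through $o$, then (1) gives $\|ov\|+\|ov'\|\le\|vv'\|$. So if $v,v'\ne o$, they lie in opposite directions from $o$. Hence at most two such links end away from $o$. By symmetry, at most two start away from $o$.

Now take a vertex within distance $7$ of $o$ on the route of a long link. One end of the route is more than $1/6$ away from this vertex. Follow the route toward that end until the first vertex that is more than $1/6$ away. This gives two vertices within distance $9$ of $o$. Call them $p,q$ in route order.

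Cover the disk of radius $9$ around $o$ by $O(1)$ cells of diameter $1/6$. If two routes had the same ordered pair of cells, then
$$d(p,q)+d(p',q')>1/3\ge d(p,p')+d(q,q'),$$
contrary to (1). ∎

**Lemma 12.** *Properties (S1) and (S2) hold in both settings.*

*Proof.* Property (S1) follows from Lemmas 10 and 11. A class is adjacent to at most $\kappa$ classes in the unweighted setting, and to none in the Euclidean setting. So classes have bounded degree in $\Gamma[T\cup T']$.

Suppose that $\Gamma[T\cup T']$ contains $K_{t,t}$ for a sufficiently large constant $t$. Then all vertices of this biclique are links. On each side, keep at least $t/4$ links that belong to a single stable set and, in the Euclidean setting, are all short or all long.

In the unweighted setting, this contradicts Lemmas 9 and 10 with $\sigma=1$. In the Euclidean setting, there are three cases.

- **Both sides are long.** Two intersecting segments of length at most one have ends at distance at most one. Lemma 9 therefore applies to $d$ with $\sigma=1$, and Lemma 11 bounds $\tau$.
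- **Both sides are short.** Two links on one side meet a common short link, so their ends are pairwise at distance at most one. Lemma 9 applies in the plane with $\sigma=0$ and $\tau=4$.
- **One side is short and the other is long.** By Lemma 11, a short link meets only $O(1)$ long links of a stable set.

Each case is impossible for large $t$. Thus $\Gamma[T\cup T']$ has no $K_{t,t}$ subgraph. It also has no induced subdivision of $K_h^{(1)}$. By Theorem 2, it has $O(|T|+|T'|)$ edges, which proves (S2). ∎

### 4.2 Dynamic Programming

From now on we ignore the orientations of edges on $K$. A *subproblem* is a pair $(A,B)$, where $A\subseteq K$ and $B$ is a set of edges between $A$ and $K\setminus A$. The root is $(K,\emptyset)$.

For $|A|\ge2$, we define a list of *splits* $(A_1,A_2,F)$.

- If $A$ is a union of at least two classes, we use the list from Theorem 5.
- Otherwise, $A$ is an interval of one class. We halve it, and let $F$ range over all sets of at most $2\kappa^2$ edges between the halves.

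A split creates two children $(A_i,B_i)$, where $B_i$ consists of the edges of $B\cup F$ with an end in $A_i$. The links of $W$ form a stable set. So by Theorem 5 and Lemma 10, some split is *correct*, meaning that $F$ is exactly the set of edges of $W$ between $A_1$ and $A_2$.

**Tables.** For $A\ne K$, a *partial solution* is an acyclic set $M$ of edges inside $A$ such that every terminal of $A$ has degree two in $M\cup B$. Each path of $M$, possibly a single terminal, joins two edges of $B$. Thus $M$ defines a perfect matching on $B$. At the root, a partial solution is a tour.

If $|A|=1$, the table holds the empty set when $|B|=2$, and nothing otherwise. If $|A|\ge2$, we form $M_1\cup M_2\cup F$ for every split and all entries $M_1,M_2$ of its children's tables. We keep the sets that are partial solutions and shrink this family by Theorem 3. At the root, we return the cheapest tour found.

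**Correctness.** Consider a subproblem $(A,B)$ reached by correct splits. Let $W'$ be any tour that agrees with $W$ on all edges with an end in $A$. We claim that the part of $W'$ inside $A$ can be replaced by a table entry to give a tour of no greater cost.

This is clear for $|A|=1$. Otherwise, take a correct split and apply the claim inductively to $A_1$. The resulting tour still agrees with $W$ on all edges with an end in $A_2$, so we can then apply the claim to $A_2$. The part inside $A$ is now one of the sets $M_1\cup M_2\cup F$ that we formed.

At the root, this proves the claim. Elsewhere, the part of $W'$ outside $A$ defines a perfect matching on $B$. A partial solution completes that part to a tour exactly when the two matchings form a single cycle. Theorem 3 therefore keeps an entry that is at least as good. Applying the claim at the root with $W'=W$ shows that the output is optimal.

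**Running time.** The recursion has depth $O(\log k)$. Along any branch, the number $\nu$ of classes shrinks by a factor of at least $3/2$ per level until one class remains. Since $\nu\log(2k/\nu)=O(\sqrt{\nu k})$, the values of $\theta$ along a branch sum to $O(\sqrt{k\log k})$. Each later level has $k^{O(1)}$ splits and adds $O(1)$ boundary edges.

Hence $|B|=O(\sqrt{k\log k})$ throughout, and the number of subproblems is $k^{O(\log k)}2^{O(\sqrt{k\log k})}$. Each takes $2^{O(\sqrt{k\log k})}$ time, including the computation of its splits.

The distances, classes, routes and the graph $\Gamma$ are computed once. This takes $k^{O(1)}(n+m)$ time in the unweighted setting and polynomial time in the Euclidean setting. We have proved the following theorem.

**Theorem 13.** *Fix $h$ and $\kappa$. Subset TSP with $k$ terminals can be solved deterministically in $2^{O(\sqrt{k\log k})}+k^{O(1)}(n+m)$ time on unweighted graphs that exclude $K_h^{(1)}$ as an induced minor and whose balls of radius $9$ are unions of at most $\kappa$ cliques. This includes unit disk graphs and all intersection graphs of similarly sized connected fat objects in the plane, given without a representation. On unit disk graphs with given points and Euclidean edge lengths, the problem can be solved in $2^{O(\sqrt{k\log k})}+n^{O(1)}$ time on the real RAM.*
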